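\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Optimal generic shadowing]{On the genericity of optimal shadowing in the uniform and H\"older topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guih\'eneuf and Lefeuvre proved that shadowing and periodic shadowing are $C^0$-generic among homeomorphisms of a compact manifold, conservative or not. We strengthen their theorem in two ways. First, for a generic homeomorphism of a Riemannian manifold there is a sequence $\delta\to0$ along which $\delta$-pseudo orbits are $(1+o(1))\delta$-shadowed, and no homeomorphism does better. On a topological $n$-manifold with a geodesic distance we obtain the constant $2n+1$. Second, the optimal estimate is generic in every H\"older topology of exponent less than $1$, and indeed for every modulus of continuity weaker than Lipschitz. This holds in the closure of the dissipative, the volume-preserving, the symplectic and the Hamiltonian diffeomorphisms.
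\end{abstract}

\maketitle

\section{Introduction}

A computer that iterates a map makes a small error at each step. If the map has the shadowing property, the computed sequence nevertheless stays near a true orbit. It is known that most homeomorphisms have this property, in the sense of Baire, but this leaves two questions open. How near is the true orbit, compared with the size of the errors? And does the phenomenon persist in topologies finer than the uniform one, given that it disappears in the $C^1$ topology? We show that, at arbitrarily small scales, the total deviation of a generic system is essentially that of a single error, and that this remains true in all the H\"older topologies.

\subsection{General set-up}

Let $M$ be a compact connected topological manifold of dimension $n\ge2$, possibly with boundary. We equip it with a \emph{geodesic} distance $\dist$ inducing its topology: any two points are joined by a path whose length is their distance. Such a distance always exists \cite{Bing,Moise}. It is called \emph{Riemannian} if $M$ is smooth and $\dist$ comes from a smooth Riemannian metric. Balls $B(x,r)$ are open.

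Let $\mu$ be a \emph{good} probability measure on $M$, that is, one without atoms, of full support, and with $\mu(\partial M)=0$. As in \cite{GL}, $\Ho$ stands either for the group $\Ho(M)$ of all homeomorphisms or for the subgroup $\Ho(M,\mu)$ of those preserving $\mu$. With the uniform topology, both are Baire spaces. A property is \emph{generic} if it holds on a dense $G_\delta$ set.

To define the finer topologies, assume that $\dist$ is Riemannian and that $\mu$ has a smooth positive density. Let $\G$ be one of the following six groups:
\begin{itemize}
\item the bi-Lipschitz homeomorphisms of $M$, or those that preserve $\mu$;
\item the $C^\infty$ diffeomorphisms of $M$, or those that preserve $\mu$;
\item the symplectic diffeomorphisms, or the Hamiltonian ones, when $M$ is a closed symplectic manifold and $\mu$ is its normalized volume.
\end{itemize}
Let $\omega:(0,\infty)\to(0,\infty)$ be a nondecreasing function such that
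\begin{equation}\label{eq:omega}
\omega(t)/t\longrightarrow\infty\qquad\text{as }t\to0.
\end{equation}
Embed $M$ smoothly in a Euclidean space and put
\[
\|v\|_\omega=\sup_x|v(x)|+\sup_{x\ne y}\frac{|v(x)-v(y)|}{\omega(\dist(x,y))},\qquad
d_\omega(f,g)=\|f-g\|_\omega+\|f^{-1}-g^{-1}\|_\omega .
\]
The homeomorphisms $f$ with $\|f\|_\omega+\|f^{-1}\|_\omega<\infty$ form a complete metric space for $d_\omega$. We write $\G^\omega$ for the closure of $\G$ in it. The choice $\omega(t)=t^\alpha$, $0<\alpha<1$, gives the $C^\alpha$ topology, and $\omega(t)=t(1+|\log t|)$ gives the log-Lipschitz one. For $\omega\equiv1$ one gets the uniform closure of $\G$, for instance the symplectic or the Hamiltonian homeomorphisms.

\subsection{The shadowing property}

A \emph{$\delta$-pseudo orbit} of $f$ is a sequence $(x_k)_{k\in\Z}$ with $\dist(f(x_k),x_{k+1})<\delta$ for all $k$. A point $y$ \emph{$\eps$-shadows} it if $\dist(f^k(y),x_k)<\eps$ for all $k$.

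\begin{definition}
Let $\eps_f(\delta)\in[0,\infty]$ be the infimum of the numbers $\eps$ such that:
\begin{itemize}
\item every $\delta$-pseudo orbit of $f$ is $\eps$-shadowed by some point;
\item for every $N\ge1$, every $N$-periodic $\delta$-pseudo orbit is $\eps$-shadowed by some fixed point of $f^N$.
\end{itemize}
The \emph{lower shadowing constant} of $f$ is
\[
\Lambda(f)=\liminf_{\delta\to0}\frac{\eps_f(\delta)}{\delta}.
\]
\end{definition}

The \emph{special shadowing property} of \cite{GL}, namely shadowing together with periodic shadowing, says that $\eps_f(\delta)\to0$ as $\delta\to0$. It does not depend on the choice of the distance. Since $\eps_f$ is nondecreasing, it holds whenever $\Lambda(f)<\infty$.

\subsection{Main result}

Guih\'eneuf and Lefeuvre \cite[Theorem 1.3]{GL} proved that the special shadowing property is generic in $\Ho$. Part (a) below contains their theorem.

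\begin{theorem}\label{th:main}
\leavevmode
\begin{enumerate}
\item[(a)] A generic $f\in\Ho$ satisfies $\Lambda(f)\le2n+1$.
\item[(b)] If $\dist$ is Riemannian, a generic $f\in\Ho$ satisfies $\Lambda(f)=1$.
\item[(c)] For each of the six groups $\G$ and each $\omega$ satisfying \eqref{eq:omega}, a generic $f\in\G^\omega$ satisfies $\Lambda(f)=1$. In particular, the special shadowing property is generic in $\G^\omega$.
\end{enumerate}
\end{theorem}

The value $1$ is the smallest possible.

\begin{proposition}\label{prop:lower}
Every homeomorphism $f$ of $M$ satisfies $\Lambda(f)\ge1$.
\end{proposition}

Condition \eqref{eq:omega} cannot be relaxed to include $\omega(t)=t$. For this modulus, the closure of the smooth diffeomorphisms is the group of $C^1$ diffeomorphisms, where shadowing is in general not generic. See \cite{BDT,AD} for the dissipative case and \cite{BLW} for the conservative one.

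The $C^0$-genericity of shadowing is due to Yano \cite{Yano} on the circle, to Odani \cite{Odani} in dimension at most $3$, and to Pilyugin and Plamenevskaya \cite{PP} on smooth manifolds. Ko\'scielniak \cite{Kos} added periodic shadowing, and \cite{GL} treated conservative homeomorphisms and all topological manifolds. Later, Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite{BCOT} obtained an asymptotic form of shadowing for generic measure-preserving maps of the circle. All these results are qualitative and concern the uniform topology.

Generic dynamics in H\"older closures was studied by de Faria, Hazard and Tresser \cite{FHT}, who proved a closing lemma and the genericity of infinite entropy. Periodic points of $C^0$-generic Hamiltonian homeomorphisms are discussed in \cite[Appendix A]{BHS}. On the quantitative side, a diffeomorphism with linear shadowing at \emph{all} small scales is structurally stable \cite{PT}. Kawaguchi \cite{Kaw} showed that a nondegenerate homeomorphism cannot have linear shadowing at all small scales with a constant less than $1$, and Proposition \ref{prop:lower} is a version of this for a sequence of scales. We know of no earlier result giving a shadowing rate for generic homeomorphisms. Nor do we know of one giving generic shadowing in a H\"older topology, or for symplectic homeomorphisms in dimension at least $4$.

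The specification property obtained in \cite{GL} carries over to the new spaces.

\begin{corollary}
If $\G$ is one of the four groups that preserve $\mu$, a generic $f\in\G^\omega$ is topologically mixing and has the periodic specification property.
\end{corollary}

\begin{proof}
By Poincar\'e recurrence, every point is chain recurrent for $f$. As $M$ is connected, $f$ is chain mixing \cite{RW}: given $\delta$, any two points are joined by finite $\delta$-pseudo orbits of every length greater than some $T(\delta)$. So finitely many orbit segments, with prescribed gaps greater than $T(\delta)$, can be completed to a periodic $\delta$-pseudo orbit. Periodic shadowing now gives periodic specification, which implies mixing.
\end{proof}

\subsection{Reading guide}

We follow the general plan of \cite{Kos,GL}: a small perturbation creates Markovian intersections, in the sense of \cite{ZG}, which make shadowing at one scale robust, and Baire's theorem concludes. From \cite{FHT} we take the idea that a Lipschitz perturbation made at a small scale is H\"older-small. The construction itself differs from that of \cite{GL} in three respects.
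\begin{enumerate}
\item The dyadic subdivision is replaced by two open covers, one used before applying $f$ and one after. The relative position of the two covers determines the shadowing constant (Lemmas \ref{lem:cover1} and \ref{lem:cover2}).
\item The map $f$ is never put in general position, and the annulus theorem is not needed. We only compose $f$ with homeomorphisms supported in members of the covers.
\item After rescaling, the local configurations form a precompact family. This bounds the Lipschitz constant of the perturbation independently of the scale (Lemma \ref{lem:lip}).
\end{enumerate}
Section 2 collects the tools, Section 3 proves Theorem \ref{th:main} and Proposition \ref{prop:lower}, and Section 4 contains some comments.

\section{Toolbox}

We set $u=n/2$ when dealing with the symplectic and Hamiltonian groups, and $u=1$ otherwise. In the first two subsections, $M$ may also be $\R^n$, with Lebesgue measure in place of $\mu$.

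\subsection{Gates and Markovian intersections}

A \emph{gate} is an embedding $\gamma:[-2,2]^n\to M\setminus\partial M$. Its image is denoted by $|\gamma|$, and we say that $\gamma$ lies in a set if $|\gamma|$ does. By invariance of domain, $\gamma$ is an open map on $(-2,2)^n$. Put
\[
T=(-2,2)^u\times(-1,1)^{n-u}.
\]
A \emph{slab} is a box $\prod_{j\le u}[s_j,t_j]\times[-1,1]^{n-u}$ with $-1\le s_j<t_j\le1$. The next definition is a special case of the covering relations of \cite{ZG}.

\begin{definition}
A homeomorphism $\varphi$ \emph{stretches $\gamma$ across $\gamma'$} if there is a slab $S$ such that $\varphi\gamma(S)\subset\gamma'(T)$ and the map $\Phi=(\gamma')^{-1}\varphi\gamma:S\to T$ satisfies, for every $j\le u$,
\[
\Phi_j<-1\ \text{ on the face }\{\xi_j=s_j\},\qquad \Phi_j>1\ \text{ on the face }\{\xi_j=t_j\}.
\]
A homeomorphism $g$ \emph{links $\gamma$ to $\gamma'$} if, for some $r\ge1$, there are homeomorphisms $\varphi_i$ and gates $\gamma=\gamma_0,\dots,\gamma_r=\gamma'$ such that $g=\varphi_r\cdots\varphi_1$ and each $\varphi_i$ stretches $\gamma_{i-1}$ across $\gamma_i$.
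\end{definition}

Links can obviously be composed. Moreover, if $g$ links $\gamma$ to $\gamma'$ and $h$ is any homeomorphism, then $hg$ links $\gamma$ to $h\gamma'$, and $gh$ links $h^{-1}\gamma$ to $\gamma'$.

\begin{lemma}\label{lem:robust}
The relation ``$\varphi$ stretches $\gamma$ across $\gamma'$'' persists under small uniform perturbations of the homeomorphism and of the two gates. Hence the set of homeomorphisms linking $\gamma$ to $\gamma'$ is open in the uniform topology.
\end{lemma}

\begin{proof}
The relation consists of finitely many inclusions $\varphi\gamma(F)\subset\gamma'(O)$, with $F$ compact and $O$ an open box. Choose a closed box $O'\subset O$ such that $\varphi\gamma(F)\subset\gamma'(\operatorname{int}O')$. If $\tilde\gamma$ is close to $\gamma'$, then $(\gamma')^{-1}\tilde\gamma$ is defined and close to the identity on $O'$. By Brouwer's theorem, its image contains any compact subset of $\operatorname{int}O'$ fixed in advance. So $\tilde\gamma(O)$ contains a fixed neighbourhood of $\varphi\gamma(F)$, which proves the first claim. For the second, put the perturbation of $g$ into the last factor $\varphi_r$.
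\end{proof}

\begin{lemma}\label{lem:orbit}
Suppose that $g$ links $\gamma_k$ to $\gamma_{k+1}$ for every $k\in\Z$. Then some point $y$ satisfies $g^k(y)\in|\gamma_k|$ for all $k$. If the sequence $(\gamma_k)$ is $N$-periodic, one can take $y$ with $g^N(y)=y$.
\end{lemma}

\begin{proof}
In the periodic case, decomposing $N$ consecutive links gives a cyclic sequence of maps $\Phi^i:S^i\to T$, $i\in\Z/m\Z$, as in the definition. It suffices to find a zero of the map
\[
\prod_iS^i\ni(\xi^i)_i\longmapsto\big(\Phi^i(\xi^i)-\xi^{i+1}\big)_i .
\]
For $j\le u$, the component $(i,j)$ has opposite signs on the two faces where $\xi^i_j$ is extremal. For $j>u$, it has opposite signs on the two faces where $\xi^{i+1}_j$ is extremal. The Poincar\'e--Miranda theorem provides a zero.

In the general case, decompose the links with $-K\le k<K$. Close the resulting sequence with the map $(a,b)\mapsto(3a/2,0)$, defined on the slab $[-1,1]^u\times[-1,1]^{n-u}$, which satisfies the same inequalities. We get a point $y_K$ with $g^k(y_K)\in|\gamma_k|$ for $|k|\le K$. Any limit point of $(y_K)$ is suitable.
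\end{proof}

\subsection{Perturbation lemmas}

A gate $\gamma$ is \emph{conservative} if it sends Lebesgue measure to a constant multiple of the restriction of $\mu$ to $|\gamma|$. The theorem of Oxtoby and Ulam \cite{OU,AP} states that any good measure on a cube is the image of normalized Lebesgue measure by a homeomorphism. Apply it to a coordinate cube with $\mu$-null boundary. It follows that every point of $M\setminus\partial M$ is the centre $\gamma(0)$ of arbitrarily small conservative gates.

\begin{lemma}\label{lem:stretch}
Let $u=1$. Let $W\subset M\setminus\partial M$ be open and connected, and let $\Gamma$ be a finite family of pairwise disjoint gates lying in $W$. There is a homeomorphism $h$ with compact support in $W$ that stretches $\gamma$ across $\gamma'$ for all $\gamma,\gamma'\in\Gamma$.

If the gates are conservative, $h$ preserves $\mu$. If $M=\R^n$ and the gates are bi-Lipschitz (resp.\ smooth) embeddings, then $h$ is also bi-Lipschitz (resp.\ a diffeomorphism).
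\end{lemma}

\begin{proof}
Call a gate or a homeomorphism \emph{admissible} if it has the properties (conservative, bi-Lipschitz, smooth) that are assumed of the gates in $\Gamma$. A smooth divergence-free flow with compact support in $(-2,2)^n$, transported by an admissible gate and extended by the identity, consists of admissible homeomorphisms. Let $W'\subset W$ be open and connected.

\emph{Moving points.} The flows just described act transitively on the interior of a gate. So the admissible homeomorphisms with compact support in a connected open subset of $W$ have open orbits, and hence act transitively on that subset. Removing finitely many points does not disconnect $W'$, since $n\ge2$. Moving points one at a time, we can therefore send finitely many distinct points of $W'$ into prescribed nonempty open subsets of $W'$, by an admissible homeomorphism with compact support in $W'$.

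\emph{Moving plates.} A \emph{plate} is a set $\gamma(\{t\}\times[-1,1]^{n-1})$, where $\gamma$ is admissible and $|t|<1$. We claim that the previous statement also holds for finitely many disjoint plates contained in $W'$. Since we can move their centres $\gamma(t,0)$, it is enough, by continuity, to contract each plate into an arbitrarily small neighbourhood of its centre by an admissible homeomorphism supported near the plate.

In the coordinates of $\gamma$, take a smooth function $\chi$ that equals $1$ near the plate and is supported in a small neighbourhood of it. Put
\[
F_j=\chi(\xi)(\xi_1-t)\xi_j,\qquad X=\sum_{j=2}^n\big(\partial_jF_j\,e_1-\partial_1F_j\,e_j\big).
\]
The field $X$ is divergence-free and equals $-\sum_{j\ge2}\xi_je_j$ on the plate. Its flow gives the required contraction.

\emph{Conclusion.} For each pair $(\gamma,\gamma')\in\Gamma^2$ choose a plate of $\gamma$, all these plates being disjoint. Let $h_1$ be admissible, compactly supported in $W$, and send the plate of the pair $(\gamma,\gamma')$ into $\gamma'(T)$. Thicken the plates slightly into disjoint sets $\gamma(S_{\gamma\gamma'})$, where $S_{\gamma\gamma'}$ is a slab and $h_1\gamma(S_{\gamma\gamma'})\subset\gamma'(T)$.

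Fix $\gamma'$. As $\gamma$ varies, the images under $h_1\gamma$ of the two end faces of $S_{\gamma\gamma'}$ are disjoint plates in the connected open set $\gamma'(T)$. An admissible homeomorphism supported in $\gamma'(T)$ sends the left faces into $\gamma'(T\cap\{\xi_1<-1\})$ and the right faces into $\gamma'(T\cap\{\xi_1>1\})$. The sets $\gamma'(T)$ are pairwise disjoint. If $h_2$ is the product of these homeomorphisms, then $h=h_2h_1$ has the required property.
\end{proof}

In the symplectic case, Lagrangian discs take the place of plates. Write the points of $\R^n$ as $(a,b)\in\R^u\times\R^u$ and let $\sigma=\sum da_j\wedge db_j$.

\begin{lemma}\label{lem:sympl}
Let $u=n/2$. Let $W\subset\R^n$ be open and connected, and let $\Gamma$ be a finite family of pairwise disjoint affine gates lying in $W$, such that each $\gamma^*\sigma$ is a positive multiple of $\sigma$. There is a Hamiltonian diffeomorphism $h$, generated by a function with compact support in $W$, that stretches $\gamma$ across $\gamma'$ for all $\gamma,\gamma'\in\Gamma$.
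\end{lemma}

\begin{proof}
For each pair $(\gamma,\gamma')$ choose $a_0,b_0\in(-1,1)^u$, in such a way that all the points $a_0$ are distinct, and likewise all the points $b_0$. For a suitable $\lambda>0$, the affine map
\begin{equation}\label{eq:germ}
\gamma(a_0+a,b)\longmapsto\gamma'(\lambda a,b_0+\lambda b)
\end{equation}
is symplectic. There is a Hamiltonian diffeomorphism $h_0$ supported in $W$ that agrees with \eqref{eq:germ} near $\gamma(a_0,0)$, for all pairs at once. To construct it, first adjust the linear parts by cutting off time-dependent quadratic Hamiltonians, using that $\mathrm{Sp}(2u,\R)$ is connected. Then translate small neighbourhoods of the points along polygonal paths by cutting off linear Hamiltonians. This is done one point at a time, through auxiliary positions if necessary.

We use the supremum norm. Take $r>0$ so small that $h_0$ is given by \eqref{eq:germ} for $|a|,|b|\le r$, and that the sets
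\[
P=\gamma\{(a_0+a,b):|a|\le r,\ |b|\le1\},\qquad P'=\gamma'\{(a,b_0+b):|a|\le3/2,\ |b|\le\lambda r\}
\]
have the following properties: the sets $P$ are pairwise disjoint, so are the sets $P'$, and $|a_0|+r<1$, $|b_0|+\lambda r<1$.

Cut off the Hamiltonian of the linear flow $(a,b)\mapsto(e^ta,e^{-t}b)$ near each $P$, in the coordinates $(a,b)$ above, with disjoint supports. Run it for a time $t$ with $e^{-t}\le r$, and call the resulting map $h_1$. Define $h_2$ in the same way near the sets $P'$, with the time $t'$ given by $e^{t'}\lambda r=3/2$. For $|a|\le re^{-t}$ and $|b|\le1$ we obtain
\[
h_2h_0h_1\gamma(a_0+a,b)=\gamma'\Big(\frac{3e^t}{2r}\,a,\ b_0+\lambda e^{-t-t'}b\Big).
\]
Thus $h=h_2h_0h_1$ stretches $\gamma$ across $\gamma'$.
\end{proof}

\subsection{Compatible covers}

From now on $M$ is compact, and a \emph{cover} is a finite cover of $M$ by connected open sets. It has \emph{$m$ colours} if it is the union of $m$ families, each made of pairwise disjoint sets.

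\begin{definition}
Two covers $\U$ and $\V$ are \emph{$(\delta,\eps)$-compatible} if $U\cap V\cap B(x,\eps)\ne\emptyset$ whenever $U\in\U$, $V\in\V$, $x\in U$ and $\dist(x,V)<\delta$.
\end{definition}

\begin{lemma}\label{lem:cover1}
Let $0<\tau<1$ and $\theta>0$. For every small enough $\delta$, there are $(\delta,(2n+1+2\tau)\delta)$-compatible covers with $n+1$ colours, whose members have diameter less than $2\theta$.
\end{lemma}

\begin{proof}
As $\dim M=n$, Ostrand's theorem \cite{Os} gives an open cover by sets of diameter less than $\theta$ which is the union of $n+1$ families of disjoint sets. Pass to connected components and extract a finite subcover. Then replace each member by a sufficiently large connected open subset whose closure it contains. We obtain a cover $\U$ in which members of the same colour have disjoint closures. If $\delta$ is small, every ball of radius $(n+2)\delta$ meets at most $n+1$ members of $\U$.

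For $p\in M$, consider the $n+2$ balls $B(p,(j+\tau)\delta)$, $0\le j\le n+1$. Each meets between $1$ and $n+1$ members of $\U$, so two consecutive balls meet the same members. Hence there is a radius $t(p)\in(0,(n+\tau)\delta]$ such that every member of $\U$ meeting $B(p,t(p)+\delta)$ also meets $B(p,t(p))$.

Let $\V$ consist of the connected open sets $\bigcup_{p\in U'}B(p,t(p))$, for $U'\in\U$. For small $\delta$, this cover has $n+1$ colours and its members have diameter less than $2\theta$. If $x\in U$ and $\dist(x,V)<\delta$, then $x\in B(p,t(p)+\delta)$ for one of the balls $B(p,t(p))$ that make up $V$. So $U$ meets this ball, at a point whose distance from $x$ is less than $2t(p)+\delta$.
\end{proof}

Now assume that $\dist$ is Riemannian. Fix a finite atlas of smooth charts with values in $\R^n$ or in a closed half-space. For part (c) of the theorem, we take charts that send $\mu$ to Lebesgue measure, or Darboux charts in the symplectic cases. We shall work at a scale $\theta\to0$, and \emph{bounded} will mean bounded independently of $\theta$. We use the following elementary fact.
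\begin{itemize}
\item[(E)] For fixed $R$ and small $\theta$, each ball $B(p,R\theta)$ lies in a convex part of a chart. On this ball, $\dist$ differs by $o(\theta)$, uniformly in $p$, from the Euclidean distance defined by the metric at $p$.
\end{itemize}
Small balls of radius $r$ have volume comparable to $r^n$. So, for fixed $c$ and $R$, a $c\theta$-separated subset of a ball of radius $R\theta$ has bounded cardinality.

\begin{lemma}\label{lem:cover2}
Let $f$ be a bi-Lipschitz homeomorphism and let $0<\tau\le1/7$. There is $c>0$ such that, for every small $\theta$, one can find $\delta\in[c\theta,\theta]$ and two covers $\U,\V$ with the following properties.
\begin{enumerate}
\item Each cover consists of balls with radii in $[c\theta,3\theta]$ and $c\theta$-separated centres. In particular, it has a bounded number of colours.
\item For $U,U'\in\U$ and $V,V'\in\V$, each of the sets $U\cap U'$, $V\cap V'$ and $U\cap f^{-1}(V)$ either is empty or contains a ball of radius $c\theta$.
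\item If $x\in U\in\U$, $V\in\V$ and $\dist(x,V)<\delta$, then $U\cap V\cap B(x,(1+6\tau)\delta)$ contains a ball of radius $c\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a bi-Lipschitz constant for $f$. Below, $c_1$ and $c_2$ are small positive constants independent of $\theta$.

\emph{The cover $\U$.} Take the balls $B(p,R_p)$ centred on a maximal $\theta$-separated set. Choose the radii $R_p\in[2\theta,3\theta]$ one after the other, so that
\[
|R_p+R_{p'}-\dist(p,p')|>c_1\theta\qquad(p\ne p').
\]
This is possible because each radius has to avoid only a bounded number of intervals of length $2c_1\theta$. If two of these balls meet, then $\dist(p,p')<R_p+R_{p'}-c_1\theta$. Their intersection then contains a ball of radius $c_1\theta/2$ centred on a geodesic from $p$ to $p'$.

\emph{The cover $\V$.} There is a constant $m$ such that at most $m$ members of $\U$ come within distance $\theta$ of any given point. Put $\rho_i=(\tau/3)^i\theta$. For each $q\in M$, there is $i=i(q)\in\{0,\dots,m\}$ such that none of the numbers $\dist(q,U)$ lies in $[\rho_{i+1},\rho_i)$. Any radius $r_q\in[\rho_i/3,\rho_i/2]$ then satisfies
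\begin{equation}\label{eq:good}
\dist(q,U)<2r_q\ \Longrightarrow\ \dist(q,U)<\tau r_q\qquad(U\in\U).
\end{equation}
Set $\rho=\rho_m/3$ and $\delta=\tau\rho$; both are constant multiples of $\theta$. Let $\V$ consist of the balls $B(q,r_q)$ centred on a maximal $\rho$-separated set. We choose the radii $r_q\in[\rho_{i(q)}/3,\rho_{i(q)}/2]$ one after the other, so that
\[
|r_q+r_{q'}-\dist(q,q')|>c_2\theta\quad(q\ne q'),\qquad |r_q-\dist(q,f(U))|>c_2\theta\quad(U\in\U).
\]
Again each radius is subject to a bounded number of constraints, because $f^{-1}$ is Lipschitz. The sets $V\cap V'$ are treated as above.

Suppose that $f(U)$ meets $V=B(q,r_q)$. Then some $w\in U$ satisfies $\dist(q,f(w))<r_q-c_2\theta$, so that $B(w,2s)\subset f^{-1}(V)$ with $s=c_2\theta/2L$. Move $w$ by a distance $s$ along a geodesic towards the centre of $U$, stopping if the centre is reached. The ball of radius $s$ about the new point lies in $U\cap f^{-1}(V)$. This proves (1) and (2).

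\emph{Proof of (3).} Write $U=B(p,R)$ and $V=B(q,r)$. We have $\delta\le\tau r$ and $\dist(x,q)<r+\delta<2r$. By \eqref{eq:good}, there is $w\in U$ with $\dist(w,q)<\tau r$. In a chart, put
\[
y=(1-t)x+tw,\qquad t=\frac{(1+\tau)\delta}{(1-\tau)r}<1.
\]
By (E) and the convexity of norms, the following hold up to errors $o(\theta)=o(\delta)$:
\begin{align*}
\dist(y,p)&\le R,\\
\dist(y,q)&\le(1-t)(r+\delta)+t\tau r\le r-\tau\delta,\\
\dist(y,x)&\le t(r+\delta+\tau r)\le\frac{(1+\tau)(1+2\tau)}{1-\tau}\,\delta\le(1+5\tau)\delta.
\end{align*}
Move $y$ by $\tau\delta/2$ towards $p$, stopping if $p$ is reached. For small $\theta$, the ball of radius $\tau\delta/4$ about the new point lies in $U\cap V\cap B(x,(1+6\tau)\delta)$.
\end{proof}

\subsection{A criterion for robust shadowing}

Let $f$ be a homeomorphism, let $\U,\V$ be covers, and let $\delta,\eps>0$. In the following definition, $U,U'$ range over $\U$ and $V,V'$ over $\V$.

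\begin{definition}\label{def:adapted}
Two finite families of gates $\A,\B$ are \emph{adapted} to these data if the following conditions hold.
\begin{enumerate}
\item[(G0)] The gates of $\A$ are pairwise disjoint, and each of them either lies in or is disjoint from each $U$. The same holds for $\B$ and the sets $V$.
\item[(G1)] Each nonempty $U\cap U'$ contains a gate of $\A$, and each nonempty $V\cap V'$ contains a gate of $\B$.
\item[(G2)] Each nonempty $U\cap f^{-1}(V)$ contains a gate $\gamma\in\A$ such that $f\gamma\in\B$.
\item[(G3)] If $x\in U$ and $\dist(x,V)<\delta$, then $U\cap V\cap B(x,\eps)$ contains a gate of $\A\cap\B$.
\end{enumerate}
A \emph{mixer} for $U$ is a homeomorphism with compact support in $U$ that stretches $\gamma$ across $\gamma'$ for all $\gamma,\gamma'\in\A$ lying in $U$. Mixers for $V$ are defined in the same way, using $\B$.
\end{definition}

\begin{proposition}\label{prop:criterion}
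Let $\A,\B$ be adapted, and choose a mixer for each member of $\U$ and of $\V$. Let $H_\U$ be the composition, in any order, of the mixers for $\U$, and define $H_\V$ likewise. Put
\[
g_0=H_\V\circ f\circ H_\U .
\]
Then, for each $\delta'<\delta$, every homeomorphism $g$ uniformly close enough to $g_0$ satisfies $\eps_g(\delta')\le\eps$.
\end{proposition}

\begin{proof}
Write $H_\U=h_m\cdots h_1$, where $h_i$ is the mixer for $U_i$. We first claim that for every $x$ there are $U^-\ni x$ and $U^+\ni H_\U(x)$ in $\U$ such that $H_\U$ links every $\gamma\in\A$ lying in $U^-$ to every $\gamma'\in\A$ lying in $U^+$.

Put $z_0=x$ and $z_i=h_i(z_{i-1})$. Let $i_1<\dots<i_r$ be the indices $i$ with $z_{i-1}\in U_i$. There is at least one, since $\U$ covers $M$. For these indices $z_i\in U_i$, and for the others $z_i=z_{i-1}$. So $U^-=U_{i_1}$ contains $x$, the set $U^+=U_{i_r}$ contains $H_\U(x)$, and each $U_{i_s}$ meets $U_{i_{s+1}}$.

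Define gates $\gamma_0,\dots,\gamma_m\in\A$ as follows. Let $\gamma_i=\gamma$ for $i<i_1$, and $\gamma_i=\gamma'$ for $i\ge i_r$. For $i_s\le i<i_{s+1}$, let $\gamma_i$ be one fixed gate lying in $U_{i_s}\cap U_{i_{s+1}}$, given by (G1). By (G0), there are two cases for each $i$:
\begin{itemize}
\item $\gamma_{i-1}$ and $\gamma_i$ both lie in $U_i$, and $h_i$ stretches the first across the second;
\item $\gamma_{i-1}=\gamma_i$ is disjoint from $U_i$, and $h_i\gamma_{i-1}=\gamma_i$.
\end{itemize}
The first case occurs at least once, so $H_\U$ links $\gamma$ to $\gamma'$. This proves the claim.

The same argument applies to $H_\V$ and the point $fH_\U(x)$, and gives sets $V^-\ni fH_\U(x)$ and $V^+\ni g_0(x)$. By (G2), some $\gamma''\in\A$ lying in $U^+$ is such that $f\gamma''$ belongs to $\B$ and lies in $V^-$. Write $U(x)=U^-$ and $V(x)=V^+$. We have shown that $x\in U(x)$, that $g_0(x)\in V(x)$, and that
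\begin{equation}\label{eq:link}
g_0\text{ links every gate of $\A$ in $U(x)$ to every gate of $\B$ in $V(x)$.}
\end{equation}
Only finitely many pairs of gates occur here. By Lemma \ref{lem:robust}, \eqref{eq:link} therefore holds, for all $x$, with $g_0$ replaced by any $g$ in a fixed neighbourhood of $g_0$. Shrink this neighbourhood so that every $\delta'$-pseudo orbit of $g$ is a $\delta$-pseudo orbit of $g_0$.

Let $(x_k)$ be such a pseudo orbit. Then $x_k\in U(x_k)$ and $\dist(x_k,V(x_{k-1}))<\delta$. By (G3), there is a gate $\gamma_k\in\A\cap\B$ lying in
\[
U(x_k)\cap V(x_{k-1})\cap B(x_k,\eps).
\]
We choose it as a function of the pair $(x_{k-1},x_k)$, so that $(\gamma_k)$ is $N$-periodic whenever $(x_k)$ is. By \eqref{eq:link}, $g$ links $\gamma_k$ to $\gamma_{k+1}$ for every $k$. Lemma \ref{lem:orbit} concludes the proof.
\end{proof}

\section{Proof of main theorem}

For $C>0$ and $j\ge1$, let $A_{C,j}$ be the interior in $\Ho(M)$, for the uniform topology, of the set
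\[
\big\{g:\ \eps_g(\delta)<C\delta\ \text{ for some }\delta<1/j\big\}.
\]
Theorem \ref{th:main} will follow from Proposition \ref{prop:lower} and from two lemmas.

\begin{lemma}\label{lem:dense}
Let $C>2n+1$, or let $C>1$ if $\dist$ is Riemannian. Then $A_{C,j}\cap\Ho$ is dense in $\Ho$ for every $j$.
\end{lemma}

\begin{lemma}\label{lem:lip}
Let $C>1$ and $j\ge1$. Every $f\in\G$ is the uniform limit of a sequence in $A_{C,j}\cap\G$ whose bi-Lipschitz constants are bounded.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:main}]
Every $f\in\bigcap_jA_{C,j}$ satisfies $\Lambda(f)\le C$. Let $C$ decrease to $2n+1$, or to $1$, along a sequence. Lemma \ref{lem:dense} and Proposition \ref{prop:lower} then give (a) and (b).

The set $A_{C,j}\cap\G^\omega$ is open in $\G^\omega$. To prove (c), it remains to check that the sequence $(g_i)$ of Lemma \ref{lem:lip} converges to $f$ for $d_\omega$. The functions $g_i-f$ have a common Lipschitz constant $L$, and $s_i=\sup|g_i-f|$ tends to $0$. For every $t_0>0$,
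\[
\|g_i-f\|_\omega\le s_i+L\sup_{t\le t_0}\frac{t}{\omega(t)}+\frac{2s_i}{\omega(t_0)}.
\]
By \eqref{eq:omega}, it follows that $\|g_i-f\|_\omega\to0$. The inverses are treated in the same way.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dense}]
Fix $f\in\Ho$ and a small $\tau>0$. Put $C_0=2n+1+2\tau$ in the general case and $C_0=1+6\tau$ in the Riemannian case. Apply Lemma \ref{lem:cover1} in the first case, and Lemma \ref{lem:cover2} with the identity map in the second. For each small $\theta$, we get $\delta\le\theta$ and $(\delta,C_0\delta)$-compatible covers $\U,\V$. They have a bounded number of colours, and their members have diameter at most $6\theta$.

Cover $M$ by finitely many open sets $O$ of diameter less than $\tau\delta$. Choose a point $p_i$ in each nonempty set of the form $U\cap U'$, $V\cap V'$ or $U\cap V\cap O$. Choose a point $q_l$ in each nonempty set $U\cap f^{-1}(V)$. We require that all these points be distinct, that no $f(q_l)$ be one of the $p_i$, and that the points avoid $\partial M$ and the frontiers of all the sets $U$, $V$ and $f^{-1}(V)$. This is possible because the excluded sets are closed and nowhere dense.

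Take small conservative gates $\alpha_i$ and $\beta_l$ centred at $p_i$ and $q_l$, and put
\[
\A=\{\alpha_i\}\cup\{\beta_l\},\qquad\B=\{\alpha_i\}\cup\{f\beta_l\}.
\]
If the gates are small enough, (G0), (G1) and (G2) hold. So does (G3), with $\eps=(C_0+\tau)\delta$. Indeed, compatibility gives a point $y\in U\cap V\cap B(x,C_0\delta)$, and we can use the gate chosen in $U\cap V\cap O$ for some $O\ni y$.

For each member $W$ of the covers, $W\setminus\partial M$ is connected, so Lemma \ref{lem:stretch} provides a mixer for $W$. If $f$ preserves $\mu$, all the gates are conservative and the mixers preserve $\mu$. Thus $g_0=H_\V fH_\U$ belongs to $\Ho$.

Compose the mixers colour by colour. Then $H_\U$ and $H_\V$ move points by $O(\theta)$, so $g_0\to f$ as $\theta\to0$. Apply Proposition \ref{prop:criterion} with $\delta'=(1-\tau)\delta$. It shows that $g_0\in A_{C,j}$ as soon as $\theta<1/j$ and $(C_0+\tau)/(1-\tau)<C$.
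\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
Fix $f\in\G$ and $\tau\le1/7$ with $(1+6\tau)/(1-\tau)<C$. For small $\theta$, let $c$, $\delta$, $\U$ and $\V$ be given by Lemma \ref{lem:cover2}. We repeat the previous construction, this time with uniform bounds.

\emph{Choice of the gates.} Consider the balls $D$ of radius $c\theta/4$ centred on a maximal $c\theta/2$-separated set. Every ball of radius $c\theta$ contains the $c\theta/4$-neighbourhood of one of them. We claim that, for some constant $c'\in(0,c/4)$, one can choose points $p_D,q_D\in D$ such that:
\begin{enumerate}
\item[(i)] the family of all the points $p_D$ and $q_D$ is $c'\theta$-separated, and so is the family of all the points $p_D$ and $f(q_D)$;
\item[(ii)] each $z\in\{p_D,q_D,f(q_D)\}$ satisfies $\dist(z,\partial M)\ge c'\theta$, and $|\dist(z,p)-r|\ge c'\theta$ for every ball $B(p,r)$ of $\U$ or $\V$.
\end{enumerate}
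Choose the points one at a time. Since $f$ is bi-Lipschitz, a new point of $D$ has to avoid only a bounded number of sets. These are small balls, thin annuli, a thin collar of $\partial M$, and preimages under $f$ of such sets. By (E), each of them meets $D$ in a set of volume at most $(Kc'+o(1))\theta^n$, where $K$ depends neither on $c'$ nor on $\theta$. The volume of $D$ is comparable to $\theta^n$. So these sets do not cover $D$ when $c'$ and $\theta$ are small, which proves the claim.

Let $\alpha_D$ and $\beta_D$ be the gates centred at $p_D$ and $q_D$ that have the form $\xi\mapsto z+c''\theta\xi$ in a chart of our atlas. Here the constant $c''>0$ is so small that $\alpha_D$, $\beta_D$ and $f\beta_D$ have diameter less than $c'\theta/3$. Put
\[
\A=\{\alpha_D\}\cup\{\beta_D\},\qquad\B=\{\alpha_D\}\cup\{f\beta_D\}.
\]
Condition (G0) follows from (i) and (ii). Every ball of radius $c\theta$ contains both $\alpha_D$ and $\beta_D$ for some $D$. Hence Lemma \ref{lem:cover2} gives (G1), (G2) and (G3), with $\eps=(1+6\tau)\delta$.

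\emph{Uniform mixers.} We claim that there is a constant $L'$ such that, for all small $\theta$, every member of $\U$ or $\V$ has an $L'$-bi-Lipschitz mixer in $\G$. If not, there are scales $\theta_i\to0$ and members $W_i$ of the corresponding covers that have no $i$-bi-Lipschitz mixer in $\G$.

Read $W_i$ in a chart of the atlas, translate its centre to the origin, and dilate by $1/\theta_i$. The gates that the mixer has to stretch become embeddings $[-2,2]^n\to\R^n$. They are bounded in number and have bounded bi-Lipschitz constants. By (i) and (ii), their distances from one another and from the complement of $W_i\setminus\partial M$ are bounded below. By (E) and the Arzel\`a--Ascoli theorem, we can pass to a subsequence such that:
\begin{itemize}
\item the sets $W_i\setminus\partial M$ converge to a set $\Omega$, which is an open ellipsoid or its intersection with an open half-space, and every compact subset of $\Omega$ is eventually contained in $W_i\setminus\partial M$;
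\item the number of gates is constant, and they converge uniformly to pairwise disjoint bi-Lipschitz gates lying in $\Omega$.
\end{itemize}

Let us describe the limit gates. When $\G$ preserves $\mu$, the rescaled gates multiply Lebesgue measure by constants. This property passes to the limit, because the indicator functions of their images converge outside the boundary of the limit gate, which is a null set. When $\G$ consists of diffeomorphisms, each gate is the restriction to a cube of size $O(\theta_i)$ of one of finitely many smooth maps, built from $f$ and the changes of charts. The limit gates are then affine. In the symplectic cases they multiply $\sigma$ by positive constants.

Lemma \ref{lem:stretch} or Lemma \ref{lem:sympl} therefore gives a bi-Lipschitz homeomorphism $h$, compactly supported in $\Omega$, that stretches every limit gate across every limit gate. It is smooth, conservative or Hamiltonian, as required by $\G$. For large $i$, it is supported in $W_i\setminus\partial M$. By Lemma \ref{lem:robust}, it also stretches the rescaled gates of index $i$ across one another.

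Transported back to $M$ and extended by the identity, $h$ is a mixer for $W_i$ that belongs to $\G$. Conjugation by a dilation does not change Lipschitz constants, and the atlas is fixed. So the bi-Lipschitz constant of this mixer is bounded independently of $i$. This contradiction proves the claim.

\emph{Conclusion.} Compose the mixers colour by colour. The mixers of one colour have disjoint compact supports, so their product is locally $L'$-bi-Lipschitz. It is globally so, because $\dist$ is geodesic. It moves points by at most $6\theta$.

The number of colours is bounded. Hence $g_0=H_\V fH_\U\in\G$ has a bounded bi-Lipschitz constant and tends uniformly to $f$ as $\theta\to0$. Proposition \ref{prop:criterion}, with $\delta'=(1-\tau)\delta$, shows that $g_0\in A_{C,j}$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $\Lambda(f)<\lambda<\lambda'<1$, and let $\delta$ be one of the arbitrarily small numbers with $\eps_f(\delta)<\lambda\delta$. Fix $k\ge1$ and $a,b\in M$, and put $D=\dist(f^k(a),b)$.

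If $D\ge\delta$, let $b'$ be the point at distance $\lambda'\delta$ from $f^k(a)$ on a geodesic towards $b$. The sequence equal to $f^i(a)$ for $i<k$ and to $f^{i-k}(b')$ for $i\ge k$ is a $\delta$-pseudo orbit. A point $a_1$ that $\lambda\delta$-shadows it satisfies
\[
\dist(a,a_1)<\lambda\delta,\qquad\dist(f^k(a_1),b)\le D-(\lambda'-\lambda)\delta.
\]
After at most $D/((\lambda'-\lambda)\delta)$ such steps, we reach a point $a'$ with $\dist(f^k(a'),b)<\delta$ and $\dist(a,a')\le LD$, where $L=\max(1,\lambda/(\lambda'-\lambda))$. Letting $\delta\to0$ gives $\dist(a,f^{-k}(b))\le LD$. Thus all the maps $f^{-k}$, $k\ge0$, are $L$-Lipschitz.

The distance $d^*(x,y)=\sup_{k\ge0}\dist(f^{-k}(x),f^{-k}(y))$ satisfies $\dist\le d^*\le L\dist$, and $f^{-1}$ does not increase it. A surjective nonexpanding self-map of a compact metric space is an isometry \cite[Section 1.6]{BBI}, so $f$ preserves $d^*$.

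Now take two points $p\ne q$. As $M$ is connected, there is a sequence $(p_k)$ with $p_k=p$ for $k\le0$, with $p_k=q$ for large $k$, and with $d^*(p_k,p_{k+1})<\delta$ for all $k$. Then $(f^k(p_k))$ is a $\delta$-pseudo orbit. A point $y$ that $\lambda\delta$-shadows it satisfies $d^*(y,p_k)\le L\lambda\delta$ for all $k$. Hence $\dist(p,q)\le2L\lambda\delta$, which is false for small $\delta$.
\end{proof}

\section{Remarks}

We end with some comments on the scope of Theorem \ref{th:main}.

\begin{itemize}
\item In parts (a) and (b), one cannot ask for an estimate at all small scales, even a much weaker one. Let $\psi$ be any function that tends to $0$ at $0$. Then a generic $f\in\Ho$ has $\eps_f(\delta)>\psi(\delta)$ for some arbitrarily small values of $\delta$. Indeed, the homeomorphisms $f_0$ without the shadowing property are dense in $\Ho$ \cite[Section 4]{GL}. By compactness, for such an $f_0$ there is $\eps_0>0$ such that, for every $\delta$, some finite $\delta$-pseudo orbit is not followed within distance $\le\eps_0$ by any orbit. For each fixed $\delta$, this persists in a neighbourhood of $f_0$.

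\item The topology of $\G^\omega$ enters the proof only through two properties. It is at least as fine as the uniform topology, and uniformly convergent sequences with bounded bi-Lipschitz constants converge in it. Part (c) therefore holds for any complete metric with these two properties.

\item The second property fails for the Sobolev topologies $W^{1,p}$ considered in \cite{FHT}, and we do not know whether shadowing is generic for them. We also do not know whether the constant $2n+1$ in part (a) can be replaced by $1$ for every geodesic distance.
\end{itemize}

\end{document}
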